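\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand\ZZ{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\EE{{\mathbb E}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\la{\lambda}
\newcommand\lb{\bar\lambda}
\newcommand\lc{\lambda_{\mathrm c}}
\newcommand\La{\Lambda}
\newcommand\om{\omega}
\newcommand\eps{\epsilon}
\newcommand\pd{\partial}
\newcommand\lra{\leftrightarrow}
\newcommand\Piv{\operatorname{Piv}}
\newcommand\Ser{\operatorname{Ser}}
\newcommand\Par{\operatorname{Par}}
\newcommand\dist{\operatorname{dist}}
\newcommand\av[2]{\langle #1\rangle_{#2}}

\title{The critical curve of alignment percolation}
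\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Percolation, independent model, one-choice model, critical curve}
\subjclass[2020]{60K35}

\begin{document}

\begin{abstract}
In alignment percolation, the lines of $\ZZ^d$ are cut into segments at a random set of sites of density $p$, and the segments are coloured at random. Beaton, Grimmett, and Holmes conjectured that the critical value $\lc(p)$ of their independent model is continuous and strictly increasing on $(0,1]$. We prove this for all sufficiently large $d$. Continuity, and sharpness of the phase transition, are proved for every $d\ge2$. Their further conjecture, that the percolation probability is non-increasing in $p$, is shown to be false in every dimension, for both the independent model and the one-choice model.
\end{abstract}

\maketitle

\section{The two models}\label{sec:int}

Alignment percolation, introduced by Beaton, Grimmett, and Holmes \cite{BGH}, is a lattice counterpart of the percolation of random sticks. It has a parameter $p$ that sets the length of the sticks without changing the density of the edges they cover. One expects longer sticks to percolate more readily, but the laws for different values of $p$ are not stochastically ordered. We examine here how far this expectation is correct.

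Let $d\ge2$, $p\in(0,1]$, and $q=1-p$. Write $o$ for the origin and $e_1,\dots,e_d$ for the unit vectors of $\ZZ^d$. A \emph{line} of \emph{direction} $i$ is a set $x+\ZZ e_i$. The sites are independently \emph{occupied} with probability $p$, and $\om_v$ is the indicator that $v$ is occupied. A \emph{segment} is the set of sites of a line between two consecutive occupied sites, these two \emph{endpoints} included. Distinct segments share at most one site. Segments are coloured by one of two rules.
\begin{itemize}
\item \emph{The independent model.} Given $\om$, the segments are independently \emph{blue} with probability $\la$.
\item \emph{The one-choice model.} Each occupied site picks, uniformly and independently, one of the $2d$ segments ending there, and a segment is blue if it is picked at least once. This has probability $\la=1-(1-\frac1{2d})^2$.
\end{itemize}
An edge is blue if it lies in a blue segment. We write $x\lra y$ if $x$ and $y$ are joined by blue edges, $C_x=\{y:x\lra y\}$, and
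\[
\theta=\PP(|C_o|=\infty),\qquad \chi=\EE|C_o|,\qquad \lb=1-\la .
\]
The critical value of the independent model is
\[
\lc(p)=\sup\{\la:\theta(p,\la)=0\}.
\]

It was shown in \cite[Thm 2.4, Prop.\ 4.1]{BGH} that $p/(2d-1)\le\lc(p)\le c\log(1/q)$ for an absolute constant $c$, and that the infinite cluster is a.s.\ unique when it exists. Hil\'ario and Ungaretti \cite[Thms 1, 2]{HU} proved that $\lc(p)<1$ for all $p\in(0,1]$ and $d\ge2$, and that $\lc$ is continuous at $p=1$. Conjecture 2.5 of \cite{BGH} makes two further assertions:
\begin{itemize}
\item[(A)] $\lc$ is continuous and strictly increasing on $(0,1]$,
\item[(B)] for fixed $\la$, the function $\theta$ is non-increasing in $p$.
\end{itemize}
Conjecture 2.2(iii) of \cite{BGH} is assertion (B) for the one-choice model. To our knowledge, there was no dimension in which $\lc$ was known to be continuous at some $p<1$, or monotone on some interval.

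Our results are stated in Section \ref{sec:main}, and are proved in Sections \ref{sec:3}--\ref{sec:5}.

\section{The main results}\label{sec:main}

\subsection{The critical curve}
Let $\La_n=[-n,n]^d\cap\ZZ^d$, $\pd\La_n=\{x:|x|_\infty=n\}$, and $\theta_n=\PP(o\lra\pd\La_n)$.

\begin{theorem}\label{thm:all}
Consider the independent model with $d\ge2$.
\begin{itemize}
\item[(i)] The function $\lc$ is locally Lipschitz continuous on $(0,1]$.
\item[(ii)] If $\la<\lc(p)$, then $\theta_n$ decays exponentially in $n$. There exists $c=c(p,d)>0$ such that $\theta\ge c(\la-\lc(p))$ for $\la\ge\lc(p)$.
\end{itemize}
\end{theorem}

Our principal result is that (A) holds in high dimensions.

\begin{theorem}\label{thm:high}
There exist absolute constants $d_0$ and $K$ such that, for $d\ge d_0$, we have $\eps_d:=Kd^{-1/9}<1$, and the independent model has the following properties.
\begin{itemize}
\item[(i)] The function $\lc(p)/p^{1-\eps_d}$ is non-decreasing on $(0,1]$. In particular, $\lc$ is strictly increasing on $(0,1]$.
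\item[(ii)] For $p\in(0,1]$ and $0\le\la<\lc(p)$,
\[
\left|\frac{2d}{p}\,(\lc(p)-\la)\,\chi(p,\la)-1\right|\le\eps_d .
\]
In particular, $2d\lc(p)/p\to1$ as $d\to\infty$, uniformly in $p$.
\item[(iii)] $\theta(p,\lc(p))=0$ for $p\in(0,1]$.
\end{itemize}
\end{theorem}

Thus, for $d\ge d_0$ and $0<\la<\lc(1)$, there is a threshold in $(0,1)$ such that an infinite blue cluster exists if and only if $p$ lies strictly below it. By (ii), the exponent in (i) is asymptotically the best possible.

Theorem \ref{thm:all}(i) follows from a comparison of partial derivatives in the manner of Aizenman and Grimmett \cite{AG}. Part (ii) uses the method of Duminil-Copin, Raoufi, and Tassion \cite{DRT}, which has been applied to related models of finite range in \cite{Bee,HM}.

For Theorem \ref{thm:high}, we show that the sign of the derivative in $p$ is decided by whether adjacent collinear segments act more often `in series' or `in parallel'. We count both kinds of pair by adapting the tree-graph method of Aizenman and Newman \cite{AN}. This requires a version of the triangle condition that is uniform in $p$. For bond percolation (the case $p=1$), the triangle condition was proved in high dimensions by Hara and Slade \cite{HS} using the lace expansion, and (ii) and (iii) are well known. We use no expansion. The idea of replacing it by differential inequalities and an anti-concentration estimate is due to Duminil-Copin and Panis \cite{DP} and to Duminil-Copin, Markar, Panis, and Slade \cite{DMPS}. We give a self-contained argument of this type, with constants independent of $d$ and $p$.

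\subsection{The percolation probability}
Assertion (B) fails in all dimensions.

\begin{theorem}\label{thm:false}
Let $d\ge2$. For the one-choice model, and for the independent model with any fixed $\la\in(0,1)$,
\[
\theta=1-\lb^d+\beta p+O\bigl(p^2\log^2(1/p)\bigr)\qquad\text{as }p\downarrow0,
\]
where $\beta=\lb^d$ in the first case and $\beta=\lb^d-\lb^{2d}$ in the second. Since $\beta>0$, $\theta$ is not a non-increasing function of $p$.
\end{theorem}

\begin{remark}
The constant $d_0$ given by the proof is very large, and we do not prove that $\lc$ is increasing when $d<d_0$. This is the only part of \cite[Conj.\ 2.5]{BGH} left open. Nor do we settle parts (i) and (ii) of \cite[Conj.\ 2.2]{BGH}, which concern the critical point of the one-choice model.
\end{remark}

\section{Proof of Theorem \ref{thm:all}}\label{sec:3}

This section and the next concern the independent model, with $\la\in(0,1)$. We shall use the following construction. Let $X_v=(\om_v,\xi_{v,1},\dots,\xi_{v,d})$, $v\in\ZZ^d$, where all entries are independent and the $\xi_{v,i}$ are Bernoulli with parameter $\la$. Let $\La$ be a box $\La_n$, or $\ZZ^d$. A segment of direction $i$ that contains an edge of $\La$ is declared blue if $\xi_{v,i}=1$, where $v$ is its lowest site in $\La$. The colours of the edges of $\La$ then have the correct law, and depend only on $(X_v:v\in\La)$.

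An \emph{arm} at $v$ is the interval from $v$ to the next occupied site in one of the $2d$ signed directions. Let $\mathcal F_v$ be generated by the $\om_u$ with $u\ne v$, and the colours of the edges that lie in no arm at $v$. It is independent of $\om_v$. Given $\mathcal F_v$, the arms are coloured independently if $v$ is occupied, and in opposite pairs if it is not.

Let $U,V\subseteq\La$, and let $A$ be the event that $U\lra V$ within $\La$. A \emph{pair} consists of two collinear segments with a common endpoint. In a configuration in which $A$ fails, we call
\begin{itemize}
\item a non-blue segment \emph{pivotal} if $A$ occurs when it is made blue,
\item a pair \emph{parallel} if both its members are pivotal,
\item a pair of non-blue segments a \emph{series} pair if neither is pivotal, but $A$ occurs when both are made blue.
\end{itemize}
Let $\Piv$, $\Par$, $\Ser$ be the mean numbers of such objects, the numbers being zero on $A$. Set $\kappa=\lb^{-(2d-2)}$.

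\begin{lemma}\label{lem:russo}
If $\La$ is a box, then $\lb\,\pd_\la\PP(A)=\Piv$ and
\begin{equation}\label{eq:russo}
\Ser-\kappa\Par\ \le\ -\frac{p\lb}{\la}\,\pd_p\PP(A)\ \le\ \kappa\Ser .
\end{equation}
\end{lemma}

\begin{proof}
The probability $\PP(A)$ is a polynomial in $p$ and $\la$. The first claim is Russo's formula applied conditionally on $\om$. For the second, we have
\[
-\pd_p\PP(A)=\sum_{v\in\La}\bigl[\PP(A\mid\om_v=0)-\PP(A\mid\om_v=1)\bigr].
\]
Fix $v$ and condition on $\mathcal F_v$. For $0\le i\le d$, let $\mu_i$ be the law under which opposite arms of directions $1,\dots,i$ have the same colour, the colours being otherwise independent. Thus $\mu_0$ corresponds to $\om_v=1$, and $\mu_d$ to $\om_v=0$.

Fix $i\ge1$, and let $O$ be the set of blue arms of directions other than $i$. Given $O$, let $f_{ab}$ be the indicator of $A$ when the two arms of direction $i$ have colours $a,b\in\{0,1\}$. The quantity $f_{11}-f_{10}-f_{01}+f_{00}$ equals $1$ on $S_i=\{f_{11}=1,\,f_{10}=f_{01}=0\}$, equals $-1$ on $R_i=\{f_{00}=0,\,f_{10}=f_{01}=1\}$, and vanishes otherwise. Hence
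\[
\mu_i(A)-\mu_{i-1}(A)=\la\lb\bigl[\mu_i(S_i)-\mu_i(R_i)\bigr].
\]
On the other hand,
\[
\Ser=p\lb^2\sum_{v,i}\EE\mu_0(S_i),\qquad \Par=p\lb^2\sum_{v,i}\EE\mu_0(R_i).
\]
It is therefore enough to prove that
\begin{equation}\label{eq:hybrid}
\mu_0(S_i)\le\mu_i(S_i)\le\kappa\mu_0(S_i),\qquad \mu_i(R_i)\le\kappa\mu_0(R_i).
\end{equation}

Let $U'$ and $V'$ be the sets of sites joined within $\La$ to $U$ and $V$ when no arm is blue. If they intersect, then $S_i$ and $R_i$ are empty. Otherwise, $A$ occurs if and only if some blue arm meets $U'$ and some blue arm meets $V'$.

It follows that $S_i$ is either empty, or is the event that no arm of $O$ meets $U'\cup V'$. In the latter case $\kappa^{-1}\le\mu_0(S_i)\le\mu_i(S_i)\le1$.

If $O\in R_i$, the arms of $O$ meet at most one of $U'$ and $V'$, so that some subset of $O$ of size $j\le1$ also belongs to $R_i$. A given set of size $j\le1$ is contained in $O$ with $\mu_i$-probability $\la^j$, and equals $O$ with $\mu_0$-probability at least $\la^j/\kappa$. On summing over such sets in $R_i$, we obtain the last part of \eqref{eq:hybrid}.
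\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(i)]
Each segment is the upper member of exactly one pair, so $\Par\le\Piv$. If the lower member of a series pair is made blue, the upper member becomes pivotal, so $(\la/\lb)\Ser\le\Piv$. By Lemma \ref{lem:russo},
\[
|\pd_p\PP(A)|\le\frac\kappa p\,\pd_\la\PP(A).
\]
Let $\eta\in(0,1)$ and $L=\eta^{-(2d-1)}$, and take $A=\{o\lra\pd\La_n\}$. We deduce that
\[
\theta_n(p,\la)\le\theta_n(p',\la+L|p-p'|)
\]
whenever both points lie in $[\eta,1]\times(0,1-\eta]$. On letting $n\to\infty$, we find that $\min\{\lc,1-\eta\}$ is $L$-Lipschitz on $[\eta,1]$. Since $\lc<1$ everywhere \cite{HU}, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(ii)]
Let $\La=\La_n$ and $A=\{o\lra\pd\La_n\}$. The OSSS inequality \cite{OSSS} states that, for any algorithm that determines $A$ by reading the independent variables $X_v$ one at a time,
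\[
\theta_n(1-\theta_n)\le\sum_{v\in\La}r_vI_v .
\]
Here $r_v$ is the probability that $X_v$ is read, and $I_v$ is the probability that resampling $X_v$ alters the indicator of $A$.

Resampling $X_v$ can change only the colours of the arms at $v$. If it alters the indicator, there is a colouring of these arms for which one of them is pivotal. Therefore $v$ is an endpoint of a pivotal segment with probability at least $p(\la\lb)^{2d}I_v$, and
\[
\sum_vI_v\le 2p^{-1}(\la\lb)^{-2d}\,\pd_\la\theta_n .
\]

For $1\le k\le n$, consider the algorithm that explores the clusters in $\La$ of the sites of $\pd\La_k$. To find the colour of an edge, it reads the $X_u$ downwards along the line, from the lower end of the edge, until it reaches an occupied site or leaves $\La$. If $X_v$ is read, then $v$ would be joined to $\pd\La_k$ were all its arms blue. This event lies in $\mathcal F_v$, whence
\[
r_v\le\la^{-2d}\,\PP(v\lra\pd\La_k)\le\la^{-2d}\,\theta_{|k-|v|_\infty|}.
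\]
Sum over $k$, and use $1-\theta_n\ge\lb^{2d}$. On any compact subinterval of $(0,1)$, we obtain a constant $c>0$ such that the functions $f_n=\theta_n/c$ satisfy
\[
\pd_\la f_n\ge\frac{nf_n}{f_0+\dots+f_{n-1}},\qquad n\ge1.
\]
By \cite[Lemma 3.1]{DRT}, a uniformly bounded, convergent sequence of increasing functions satisfying this inequality has a threshold $\la_1$, below which $f_n$ decays exponentially, and above which $\lim f_n\ge\la-\la_1$. When the interval contains $\lc$ in its interior, necessarily $\la_1=\lc$. The claim follows by monotonicity in $\la$.
\end{proof}

\section{Proof of Theorem \ref{thm:high}}\label{sec:4}

In this section $K$ denotes an absolute constant that may change from line to line. Let $G(x)=\PP(o\lra x)$, and let $\delta$ be the indicator of $o$. Define $J(se_i)=q^{|s|-1}$ for $s\ne0$ (with $0^0=1$), and $J=0$ elsewhere. Then
\[
D:=\frac p{2d}\,J=\sum_{s\ge1}pq^{s-1}D_s
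\]
is a probability distribution, where $D_s$ is uniform on $\{\pm se_i:1\le i\le d\}$.

Write $\Pi_{ijk}=\ZZ e_i+\ZZ e_j+\ZZ e_k$, the indices being not necessarily distinct. For $F\ge0$, let
\[
F(S)=\sum_{x\in S}F(x),\qquad \|F\|=\sup_{x,i,j,k}F(x+\Pi_{ijk}).
\]
Note that $\|\nu*F\|\le\|F\|$ for any probability distribution $\nu$, and that $\|D_s\|,\|D\|\le3/d$. The role of the triangle diagram will be played by
\[
\Delta=\|G^{*4}-\delta\|.
\]
Summing over the sets $\Pi_{ijk}$ allows us to disregard the lengths of segments, and this is why our estimates are uniform in $p$.

Let $\Piv(x)$, $\Par(x)$, $\Ser(x)$ refer to the event $\{o\lra x\}$, with $\La=\ZZ^d$. If $\la<\lc$, then $\chi<\infty$ by Theorem \ref{thm:all}(ii). The corresponding counts for $\La_n$ are at most $4d|C_o|$, and a.s.\ agree for large $n$ with those for $\ZZ^d$. By dominated convergence, Lemma \ref{lem:russo} holds for $G(x)$, in integrated form, along any smooth curve on which $\chi$ is bounded. Derivatives below are those of absolutely continuous functions, and are taken almost everywhere.

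\subsection{Upper bounds}
We use Reimer's inequality \cite{Rei} in the following form. The probability that events $A_1,\dots,A_r$ are certified by the values of the $X_v$ on pairwise disjoint finite sets of sites is at most $\prod_i\PP(A_i)$. Note that a connection along blue segments is certified by the sites of those segments (the sites in $\La$, if we work within $\La$).

\begin{lemma}\label{lem:upper}
For $\la<\lc$, we have $\Piv\le G*J*G$ and
\begin{equation}\label{eq:chilower}
\frac1\chi\le\frac{2d}p\cdot\frac{\lc-\la}{1-\lc}.
\end{equation}
\end{lemma}

\begin{proof}
A pivotal segment for $\{o\lra x\}$ contains sites $a\in C_o$ and $b\in C_x$ with no site of either cluster strictly between them, and $(a,b)$ determines the segment. The events $\{o\lra a\}$, $\{b\lra x\}$, and `the sites strictly between $a$ and $b$ are unoccupied' have disjoint certificates. This proves the first claim.

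The same argument applies within $\La_n$, for any $\la$. It shows that the function
\[
\chi_n=\max_x\sum_y\PP(x\lra y\text{ within }\La_n)
\]
satisfies $-\pd_\la\chi_n^{-1}\le 2d/(p\lb)$. Integrate from $\la$ to $\la'>\lc$, and let first $n\to\infty$ and then $\la'\downarrow\lc$. Since $\chi_n\to\chi$ and $\chi(\la')=\infty$, we obtain \eqref{eq:chilower}.
\end{proof}

From now on, assume that $d\ge3$ and
\[
\la<\la_*:=\min\{\lc(p),p/d\}.
\]

\begin{lemma}\label{lem:line}
There is a probability distribution $\nu$ on $\ZZ^d$ such that, for every line $\ell$, the number $N_\ell$ of blue segments contained in $C_o\cap\ell$ satisfies
\[
\frac1\chi\,\EE\bigl(|C_o|N_\ell\bigr)\le\frac Kd\,F(\ell),\qquad\text{where }F=\nu*G*G.
\]
\end{lemma}

\begin{proof}
We first prove the tree-graph inequality
\begin{equation}\label{eq:tree}
\PP(x_1\lra x_2\lra x_3)\le\sum_{a_1,a_2,a_3}T(a_1,a_2,a_3)\prod_{k=1}^3G(x_k-a_k),
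\end{equation}
where $T=T_1+T_2$,
\[
T_1(a_1,a_2,a_3)=\sum_z\prod_{k=1}^3(\delta+\la J)(a_k-z),
\]
and $T_2=\la q^{r-2}$ if the $a_k$ are distinct sites of one line with the outer two at distance $r$, and $T_2=0$ otherwise.

Form the bipartite graph whose nodes are the sites and the blue segments, each segment being adjacent to its sites. Suppose that the $x_k$ are connected. Choose a node $z$ that minimizes $\sum_k\dist(z,x_k)$, and geodesics $\Gamma_k$ from $z$ to $x_k$. Then
\begin{equation}\label{eq:median}
\dist(y,y')\ge\dist(z,y')\qquad\text{for }y\in\Gamma_k,\ y'\in\Gamma_l,\ k\ne l,
\end{equation}
since otherwise $y$ would give a smaller sum than $z$. There are two cases.

\emph{The node $z$ is a site.} Write $\Gamma_k=(z,\tau_k,a_k,\dots)$, and set $a_k=z$ if $\Gamma_k$ is trivial. Call the $\tau_k$ \emph{central}, and call the union of the later segments of $\Gamma_k$ the $k$th \emph{leg}. By \eqref{eq:median}, the $\tau_k$ are distinct, and the $k$th leg meets no segment of another geodesic. It meets $\tau_k$ at most at $a_k$. The \emph{gaps}, namely the sets of sites strictly between $z$ and $a_k$, are therefore disjoint from one another and from the legs. They are also unoccupied.

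\emph{The node $z$ is a segment.} Call it central, write $\Gamma_k=(z,a_k,\dots)$, and let the $k$th leg be the union of the later segments of $\Gamma_k$. It meets $z$ at most at $a_k$. By \eqref{eq:median}, the $a_k$ are distinct, and two legs can intersect only in their first segments. However, two other segments that meet $z$ at different sites are disjoint. So the legs are disjoint. The two gaps between consecutive $a_k$ consist of $r-2$ unoccupied sites, none of them in a leg.

In either case, fix the $a_k$, and fix $z$ if it is a site. Given $\om$, the central segments are determined, and each is blue with probability $\la$, independently of the existence of legs made of other segments. The legs certify the events $\{a_k\lra x_k\}$. Reimer's inequality, applied to the legs and the gaps, yields \eqref{eq:tree}.

Let $\bar T(a)=\sum_{a'}T(o,a',a)$. Since $\la\le p/d$,
\[
\bar T(\ZZ^d)=(1+2d\la/p)^3+6d\la/p^2\le33/p .
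\]
Now, $\EE(|C_o|N_\ell)$ is the mean number of pairs $(x,\tau)$ with $x\in C_o$ and $\tau$ a blue segment in $C_o\cap\ell$. Make $\tau$ non-blue, at the cost of a factor $\la/\lb\le2p/d$. After this, either $\tau$ is pivotal for $\{o\lra x\}$, or $o\lra x\lra c$ for some $c\in\tau$. Each site $c$ lies in at most two segments of $\ell$. By the proof of Lemma \ref{lem:upper} in the first case, and by \eqref{eq:tree} in the second,
\[
\EE\bigl(|C_o|N_\ell\bigr)\le\frac{2p}d\,\chi\left[\frac2p\,G(\ell)+2(\bar T*G*G)(\ell)\right].
\]
As $G\le G*G$, we may take $\nu$ proportional to $\delta+p\bar T$.
\end{proof}

\subsection{Lower bounds}
The next lemma says that two clusters attached to the same line are nearly independent when $\Delta$ is small. Put $\gamma=\Delta+1/d$.

\begin{lemma}\label{lem:decouple}
Let $b=se_1$ with $s\ge1$, let $L=\ZZ e_1$, and let $I$ be the set of sites strictly between $o$ and $b$. Let $\zeta$ be a configuration on $I$, of positive probability, with at most one occupied site. Then the event $\mathcal E_b=\{C_o\cap L=\{o\},\ C_b\cap L=\{b\}\}$ satisfies
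\[
\EE\bigl(|C_o||C_b|1_{\mathcal E_b}\bigm|\om_I=\zeta\bigr)\ge(1-K\gamma)\chi^2 .
\]
\end{lemma}

\begin{proof}
We regard a cluster as including the states of its sites and the list of its blue segments. A \emph{chord} of a finite cluster $C$ is a non-empty interval of a line, disjoint from $C$, whose two neighbours on that line belong to $C$. Let $n_C(\om)$ be the number of chords that contain an occupied site.

On a line that meets $C$, the number of segments meeting $C$ is one more than the number of occupied sites of $C$ and chords with an occupied site on that line. Hence, for some weight $w(C)$,
\[
\PP(C_x=C\mid\om)=1\{\om\text{ agrees with }C\}\,w(C)\,\lb^{\,n_C(\om)},\qquad x\in C .
\]
The last factor is a decreasing function of the states of the sites outside $C$.

Call possible values $C$ of $C_o$ and $C'$ of $C_b$ \emph{compatible} if they are disjoint, $C\cap L=\{o\}$, and $C'\cap L=\{b\}$. In that case,
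\[
\PP(C_o=C,\,C_b=C'\mid\om)\ge\PP(C_o=C\mid\om)\,\PP(C_b=C'\mid\om),
\]
because a non-blue segment meeting both is counted only once on the left.

Let $M$ be the number of chords of $C$ that contain an occupied site of $C'\cup I$, plus the number of chords of $C'$ that contain an occupied site of $C\cup I$. Overwriting $\om$ by the prescribed states on $C\cup C'\cup I$ increases $n_C+n_{C'}$ by at most $M$. We apply Harris's inequality \cite[Sect.\ 2.2]{G99} to the remaining sites, to obtain
\[
\PP(C_o=C,\,C_b=C'\mid\om_I=\zeta)\ge\lb^M\,\PP(C_o=C)\,\PP(C_b=C').
\]
Let $\QQ$ be the law (and expectation) under which $C$ and $C'$ are independent, with probabilities $|C|\PP(C_o=C)/\chi$ and $|C'|\PP(C_b=C')/\chi$. Set $M=0$ for incompatible pairs. Since $\lb^M\ge1-\la M$ and $\la\le1/d$, it suffices to show that
\begin{equation}\label{eq:suff}
\QQ(\text{$C$, $C'$ are incompatible})\le K\gamma,\qquad \QQ(M)\le Kd\gamma .
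\end{equation}
We use two counting variables.

For a site $v$, let $Y_v$ be the number of lines through $v$ that meet a blue segment of $C$ at a site other than $v$. If a segment of direction $j$ meets the line of direction $i$ in this way, it lies in $v+S_{ij}$, where $S_{jj}=\ZZ e_j$ and $S_{ij}=(\ZZ e_i+\ZZ e_j)\setminus\ZZ e_j$ for $i\ne j$. For fixed $j$, these sets are disjoint unions of lines of direction $j$, and are pairwise disjoint. We have $F=\nu+\nu*(G*G-\delta)$, and the last term has norm at most $\Delta$. By Lemma \ref{lem:line},
\begin{equation}\label{eq:Y}
\QQ(Y_v)\le\frac Kd\sum_{i,j}F(v+S_{ij})\le K(1+d\Delta)=Kd\gamma .
\end{equation}
The same bound holds for the corresponding variable $Y'_v$ of $C'$.

Let $W$ be the number of triples $(\tau,\tau',k)$ such that $\tau$ and $\tau'$ are blue segments of $C$ and $C'$, and $\tau+\ZZ e_k$ meets $\tau'$. If the segments have directions $i$ and $j$, their lines lie in a common translate of $\Pi_{ijk}$. By Lemma \ref{lem:line},
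\[
\QQ(W)\le\frac K{d^2}\sum_{i,j,k}(F*\check F)(b+\Pi_{ijk}),\qquad\text{where }\check F(x)=F(-x).
\]
The left side is unchanged if $b$ is replaced by any $\pm se_l$. On averaging over these $2d$ choices,
\begin{equation}\label{eq:W}
\QQ(W)\le Kd\,\|D_s*G^{*4}\|\le Kd\gamma .
\end{equation}

By symmetry, $\QQ(C\cap L\ne\{o\})=\QQ(Y_o)/d$, and likewise for $C'$. If $C\cap L=\{o\}$ and $C'\cap L=\{b\}$ but $C$ meets $C'$, then two of their blue segments meet, so that $W\ge d$. This proves the first part of \eqref{eq:suff}.

An occupied site of $C'$ is either $b$ or an endpoint of a blue segment of $C'$, and similarly for $C$. Therefore
\[
M\le4W+Y_b+Y'_o+Y_v+Y'_v,
\]
where $v$ is the occupied site of $I$, the last two terms being omitted if there is none. The second part of \eqref{eq:suff} follows from \eqref{eq:Y} and \eqref{eq:W}.
\end{proof}

\begin{proposition}\label{prop:counts}
Let $B=2d\chi^2/p$. There is an absolute constant $K_1$ such that, with $\eps=K_1\gamma$,
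\begin{gather*}
(1-\eps)B\le\Piv(\ZZ^d)\le B,\\
\Par(\ZZ^d)\le\eps B,\qquad \Ser(\ZZ^d)\ge(1-\eps)B .
\end{gather*}
\end{proposition}

\begin{proof}
The bound $\Piv(\ZZ^d)\le B$ holds by Lemma \ref{lem:upper}. Call a pivotal segment for $\{o\lra x\}$ \emph{simple} if its line meets each of $C_o$ and $C_x$ in exactly one site. By translation-invariance and symmetry, the mean number of simple pivotal segments, summed over $x$, is
\[
2d\sum_{s\ge1}\EE\bigl(|C_o||C_{se_1}|;\ \mathcal E_{se_1},\ \om_I\equiv0\bigr)\ge(1-\eps)\chi^2\cdot2d\sum_{s\ge1}q^{s-1}=(1-\eps)B .
\]
Thus the non-simple ones contribute at most $\eps B$. The members of a parallel pair are not simple, since otherwise they would share two sites. This gives the bound on $\Par$.

Finally, suppose that a line meets each of $C_o$ and $C_x$ in exactly one site, and that there is exactly one occupied site strictly between these two. The two segments of the line that end at this occupied site form a series pair. By Lemma \ref{lem:decouple},
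\[
\Ser(\ZZ^d)\ge(1-\eps)\chi^2\cdot2d\sum_{s\ge2}(s-1)pq^{s-2}=(1-\eps)B .\qedhere
\]
\end{proof}

\subsection{The bound on $\Delta$}
We show next that, conversely, a good lower bound on $\Piv$ forces $\Delta$ to be small.

\begin{proposition}\label{prop:spread}
There is an absolute constant $\eps_0>0$ with the following property for all large $d$, uniformly in $p$. If $\la_1<\la_*$, and $\Piv(\ZZ^d)\ge(1-\eps_0)B$ for all $\la\in(0,\la_1]$, then $\Delta(\la_1)\le Kd^{-1/9}$.
\end{proposition}

\begin{proof}
We shall choose $\eps_0\le\frac15$. Since $\lb\,\pd_\la\chi=\Piv(\ZZ^d)$ is bounded away from $0$ and $\infty$ on $(0,\la_1]$, we may use $t=\log\chi$ as the parameter. Consider the symmetric probability distributions
\[
g=G/\chi,\qquad h=\Piv/\Piv(\ZZ^d),\qquad H=g*D*g .
\]
With primes denoting derivatives in $t$, Lemmas \ref{lem:russo} and \ref{lem:upper} give
\begin{equation}\label{eq:flow}
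g_0=\delta,\qquad g'=h-g,\qquad (1-\eps_0)h\le H .
\end{equation}

Let $\eta=1/20$ and $m=8000$. For large $d$, we may choose $m$ disjoint subsets of $\{4,\dots,d\}$, each of size at least $d/(2m)$. Let $\Phi:\ZZ^d\to\ZZ^m$ be the map whose $j$th coordinate is the sum of the coordinates in the $j$th subset. For $k\in[-\pi,\pi]^m$, let
\[
\hat g(k)=\sum_xg(x)\cos(k\cdot\Phi x).
\]
Then $0\le\hat g\le1$. Indeed, $G$ is positive definite, because $\sum_{x,y}a_x\bar a_yG(x-y)$ is the mean of the sum of $|\sum_{x\in C}a_x|^2$ over all clusters $C$. The main step is to prove that
\begin{equation}\label{eq:level}
\operatorname{Leb}\{k:\hat g_t(k)>\eta\}\le Ke^{-5t}.
\end{equation}
Fix $k\ne0$, let $\phi(x)=1-\cos(k\cdot\Phi x)$, and write $\av\psi f=\sum_x\psi(x)f(x)$.

\smallskip\noindent\emph{Step 1. Moments of $D$.}
Let $\sigma=\av\phi D$ and $r=\min\{1,|k|_\infty/p\}$. Under $D$, the variable $k\cdot\Phi x$ is either $0$ or $\pm k_jS$, where $S$ is geometric with parameter $p$, and each $j$ has probability at least $1/(2m)$. With $c=1-\cos k_j\ge k_j^2/5$, we have
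\[
\EE(1-\cos k_jS)=\frac{(1+q)c}{p^2+2qc}\ge\frac13\min\{1,c/p^2\}.
\]
Hence $\sigma\ge r^2/(30m)$. Also $\EE S^4\le24/p^4$, so that $\av{\phi^2}D\le6r^4$. With $K_0=6(30m)^2$, we have shown that
\begin{equation}\label{eq:Dmom}
\sigma\ge|k|_\infty^2/(300m),\qquad \av{\phi^2}D\le K_0\sigma^2 .
\end{equation}

\smallskip\noindent\emph{Step 2. Differential inequalities.}
Let
\[
u=\av\phi g=1-\hat g(k),\qquad w=\av{\phi^2}g,\qquad y=u+\sigma .
\]
Since $\av\phi H=1-(1-u)^2(1-\sigma)$, we have $\av\phi H-u\ge(1-u)^2y$.

The average of $(1-\cos(a+a'))^2$ and $(1-\cos(a-a'))^2$ equals $(1-\cos a\cos a')^2+\sin^2a\sin^2a'$. It follows, for symmetric distributions $f$ and $f'$, that
\[
\av{\phi^2}{f*f'}\le\av{\phi^2}f+\av{\phi^2}{f'}+6\av\phi f\av\phi{f'} .
\]
Two applications of this, together with \eqref{eq:Dmom} and $\av\phi{g*g}\le2u$, give $\av{\phi^2}H\le2w+K_0y^2$.

The measure $H-(1-\eps_0)h$ is non-negative, is at most $H$, and has mass $\eps_0$. By the Cauchy--Schwarz inequality,
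\[
\av\phi h\ge\av\phi H-\sqrt{\eps_0\av{\phi^2}H}\,.
\]
We deduce from \eqref{eq:flow} that
\begin{equation}\label{eq:odes}
y'\ge(1-u)^2y-\sqrt{\eps_0(2w+K_0y^2)},\qquad w'\le\tfrac32w+2K_0y^2 .
\end{equation}

\smallskip\noindent\emph{Step 3. Proof of \eqref{eq:level}.}
Let $K_2=20K_0$, and fix $\eps_0$ by $\sqrt{5K_2\eps_0}=\eta^2/2$. We claim that $w\le K_2y^2$ for all $t$. Suppose that $K_2\le w/y^2\le2K_2$ at some time. Since $w\le2u\le2y$, we then have $u\le y\le2/K_2\le0.01$. By \eqref{eq:odes},
\[
(\log w)'\le1.6,\qquad (\log y^2)'\ge2(0.99)^2-\eta^2>1.9 .
\]
Thus the ratio $w/y^2$, which is absolutely continuous and starts at $0$, decreases whenever it lies in $[K_2,2K_2]$. This proves the claim.

By \eqref{eq:odes} again, $y'\ge\frac12\eta^2y$ whenever $\hat g(k)\ge\eta$. In particular, $\hat g(k)$ cannot cross the level $\eta$ upwards. If $\hat g_t(k)>\eta$, the last differential inequality therefore holds throughout $[0,t]$, and
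\[
3\ge y(t)\ge\sigma e^{\eta^2t/2}.
\]
By \eqref{eq:Dmom}, $|k|_\infty\le Ke^{-\eta^2t/4}$. Since $m\eta^2/4=5$, this proves \eqref{eq:level}.

\smallskip\noindent\emph{Step 4. Conclusion.}
Let $a(t)=g_t^{*5}(\ker\Phi)=\int\hat g_t^{\,5}$, where the integral is with respect to normalized Lebesgue measure. We use \eqref{eq:flow}, \eqref{eq:level}, and the bound $\hat g^6\le\eta\hat g^5+1\{\hat g>\eta\}$, to obtain
\[
a'\le10\,(g^{*6}*D)(\ker\Phi)-5a\le10\int\hat g^6-5a\le-\tfrac92a+Ke^{-5t}.
\]
As $a(0)=1$, we have $a(t)\le Ke^{-9t/2}$.

Since $\hat g\ge0$, every coset of $\ker\Phi$ has $g^{*5}$-mass at most $a$. Moreover, $\Pi_{123}\subseteq\ker\Phi$, and $g$ is invariant under permutations of the coordinates. Hence $\|g^{*5}\|\le a$, and $\|g^{*5}*D\|\le\min\{3/d,a\}$. Finally,
\[
(G^{*4})'=4e^{4t}g^{*3}*h\le8e^{4t}g^{*5}*D,
\]
whence
\[
\Delta\le K\int_0^\infty\min\{e^{4t}/d,\,e^{-t/2}\}\,dt\le Kd^{-1/9}.\qedhere
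\]
\end{proof}

\subsection{Completion of the proof}
The function $\Delta$ vanishes at $\la=0$ and is non-decreasing. It is continuous on $[0,\la_*)$, since its increments are at most those of $\chi^4$. By Propositions \ref{prop:counts} and \ref{prop:spread}, as long as $K_1\gamma\le\eps_0$ we have in fact $K_1\gamma\le Kd^{-1/9}$. If $d\ge d_0$, for a suitable absolute constant $d_0$, the latter bound is less than $\eps_0/2$, and by continuity it holds throughout $[0,\la_*)$.

The conclusions of Proposition \ref{prop:counts} therefore hold, for all $p\in(0,1]$ and $\la<\la_*$, with a single value $\eps=Kd^{-1/9}$. After increasing $d_0$, we may assume that $\eps<\frac1{10}$ and $\Delta\le1$.

\begin{proof}[Proof of Theorem \ref{thm:high}(ii)]
On $(0,\la_*)$, we have $-\pd_\la\chi^{-1}\ge(1-\eps)2d/p$. Since $\chi^{-1}$ is positive and starts at $1$, it follows that
\[
\la_*\le\frac p{2d(1-\eps)}<\frac pd,
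\]
and so $\la_*=\lc$. We integrate from $\la$ to $\lc$, and combine the result with \eqref{eq:chilower}, to find that
\begin{equation}\label{eq:chi}
1-\frac1d\le\frac{2d}p\,(\lc-\la)\,\chi\le\frac1{1-\eps},\qquad 0\le\la<\lc .
\end{equation}
This is the first claim, and the second is the case $\la=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}(i)]
Let $\alpha=1-9\eps$. Fix $p_0\in(0,1)$ and $0<\la_0<\lc(p_0)$, and consider the curve $\la(p)=\la_0(p/p_0)^\alpha$ for $p\in[p_0,1]$. Suppose that it meets the graph of the continuous function $\lc$, and that it does so first at $p_1>p_0$. By \eqref{eq:chi}, $\chi(p,\la(p))$ is bounded on compact subsets of $[p_0,p_1)$, and tends to infinity as $p\uparrow p_1$.

On the other hand, Lemma \ref{lem:russo} gives, along the curve and in integrated form,
\[
\frac{d}{dp}G(x)\le\frac\la{p\lb}\bigl[\alpha\Piv(x)+\kappa\Par(x)-\Ser(x)\bigr].
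\]
Here $\kappa\le(1-1/d)^{-(2d-2)}\le e^2<8$. By Proposition \ref{prop:counts}, the sum over $x$ of the bracket is at most
\[
\bigl[(1-9\eps)+8\eps-(1-\eps)\bigr]B=0 .
\]
Thus $\chi$ is non-increasing along the curve on $[p_0,p_1)$, which is a contradiction.

The curve therefore stays below $\lc$. On letting $\la_0\uparrow\lc(p_0)$, we obtain $\lc(p)\ge\lc(p_0)(p/p_0)^\alpha$ for $p\ge p_0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}(iii)]
For $\la<\lc$, we have $\sum_xG(x)^2\le1+\Delta\le2$. This extends to $\la=\lc$, since $G(x)$ is a supremum of continuous increasing functions of $\la$, and so is left-continuous. By the uniqueness of the infinite cluster and the Cauchy--Schwarz inequality, at $\la=\lc$,
\[
\theta^2|\La_n|^2\le\sum_{x,y\in\La_n}G(x-y)\le\sqrt2\,|\La_n|^{3/2}.
\]
Let $n\to\infty$ to obtain $\theta=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:false}}\label{sec:5}

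Let $E$ be the event that $o$ lies in a blue segment. We have
\[
\PP(E)=\begin{cases}
1-q\lb^d&\text{in the one-choice model},\\
1-q\lb^d-p\lb^{2d}&\text{in the independent model}.
\end{cases}
\]
In each case $\PP(E)=1-\lb^d+\beta p$. It suffices therefore to show that
\begin{equation}\label{eq:finite}
\PP(E,\ |C_o|<\infty)=O\bigl(p^2\log^2(1/p)\bigr).
\end{equation}
We use a block argument similar to that of \cite[Sect.\ 5]{BGH}. Both models are built from independent variables attached to the sites, and whether a given interval is a blue segment is decided by the variables in that interval. Below, $c$ and $K$ are positive constants that depend only on $\la$.

Let $p\le\frac12$ and $n=\lfloor1/p\rfloor$. Call an interval of at most $2n$ sites \emph{covered} if it lies in a blue segment whose endpoints are within distance $n$ of it. This has probability at least $\la q^{2n}(1-q^n)^2\ge c$. Intervals on distinct parallel lines are covered independently.

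Tile the plane $\ZZ e_1+\ZZ e_2$ by the squares $S_z=nz+\{0,\dots,n-1\}^2$, $z\in\ZZ^2$. Call $z$ \emph{good} if, for each of its four neighbours $z'$, one of the $n$ intervals that cross $S_z\cup S_{z'}$ lengthwise is covered. This fails with probability at most $4e^{-cn}$, and it depends only on the squares within $\ell^\infty$-distance $2$ of $z$.

By the Peierls argument, for small $p$, the origin of $\ZZ^2$ lies in an infinite path of good vertices except on an event of probability at most $Ke^{-cn}$. Horizontal and vertical crossings of a square intersect, so the covered crossings along such a path belong to one infinite blue cluster. This cluster contains a horizontal crossing of $S_o$.

Let $k<n$. Except on an event of probability at most $e^{-ck}$, one of the vertical intervals $\{j\}\times\{0,\dots,n-1\}$ with $0\le j\le k$ is covered. If neither exceptional event occurs, and some blue segment contains both $o$ and $ke_1$, then $C_o$ is infinite. The same holds for each of the $2d$ signed directions.

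The remaining possibility on $E$ is that $o$ lies in a segment with both endpoints within distance $k$ of $o$. Hence
\[
\PP(E,\ |C_o|<\infty)\le2d\bigl(e^{-ck}+Ke^{-cn}\bigr)+d(k+1)^2p^2 .
\]
The choice $k=\lceil2c^{-1}\log(1/p)\rceil$ gives \eqref{eq:finite}.\qed

\begin{thebibliography}{99}

\bibitem{AG}
M. Aizenman and G. R. Grimmett, \emph{Strict monotonicity for critical points in percolation and ferromagnetic models}, J. Statist. Phys. \textbf{63} (1991), 817--835.

\bibitem{AN}
M. Aizenman and C. M. Newman, \emph{Tree graph inequalities and critical behavior in percolation models}, J. Statist. Phys. \textbf{36} (1984), 107--143.

\bibitem{BGH}
N. R. Beaton, G. R. Grimmett, and M. Holmes, \emph{Alignment percolation}, Math. Phys. Anal. Geom. \textbf{24} (2021), arXiv:1908.07203.

\bibitem{Bee}
T. Beekenkamp, \emph{Sharpness of the phase transition for the corrupted compass model on transitive graphs} (2020), arXiv:2009.03745.

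\bibitem{DMPS}
H. Duminil-Copin, A. Markar, R. Panis, and G. Slade, \emph{A random walk approach to high-dimensional critical phenomena} (2026), arXiv:2605.21438.

\bibitem{DP}
H. Duminil-Copin and R. Panis, \emph{An alternative approach for the mean-field behaviour of spread-out Bernoulli percolation in dimensions $d>6$} (2024), arXiv:2410.03647.

\bibitem{DRT}
H. Duminil-Copin, A. Raoufi, and V. Tassion, \emph{Sharp phase transition for the random-cluster and Potts models via decision trees}, Ann. of Math. \textbf{189} (2019), 75--99.

\bibitem{G99}
G. R. Grimmett, \emph{Percolation}, 2nd ed., Springer, Berlin, 1999.

\bibitem{HS}
T. Hara and G. Slade, \emph{Mean-field critical behaviour for percolation in high dimensions}, Commun. Math. Phys. \textbf{128} (1990), 333--391.

\bibitem{HM}
O. Henry and P. M\"orters, \emph{Sharp phase transition for percolation with short-range dependencies} (2026), arXiv:2607.14993.

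\bibitem{HU}
M. Hil\'ario and D. Ungaretti, \emph{A note on the phase transition for independent alignment percolation}, Bernoulli \textbf{28} (2022), no.~2, arXiv:2007.00539.

\bibitem{OSSS}
R. O'Donnell, M. Saks, O. Schramm, and R. A. Servedio, \emph{Every decision tree has an influential variable}, 46th Annual IEEE Symposium on Foundations of Computer Science, 2005, pp.~31--39.

\bibitem{Rei}
D. Reimer, \emph{Proof of the van den Berg--Kesten conjecture}, Combin. Probab. Comput. \textbf{9} (2000), 27--32.

\end{thebibliography}

\end{document}
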